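\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\mathsf d}
\newcommand{\rN}{\mathsf r_N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\hd}[1]{\medskip\noindent\textit{#1.}\quad}

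\begin{document}
\title{\textbf{$N$-player games and mean-field games with\\ singular dependence on past absorptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Campi, Ghio and Livieri proved that solutions of mean-field games with absorption give approximate Nash equilibria when past absorptions act through the drift. We also let each absorption displace the survivors instantly, so that one cascade can remove a positive fraction of the players.

On a half-space, with bounded Lipschitz data and contagion of any strength, every Markovian solution gives a Nash equilibrium up to a constant times the sampling error. For finite-dimensional interaction this is $O(N^{-1/2})$, which is optimal. Moreover, the limits of closed-loop approximate Nash equilibria are exactly the weak solutions of the mean-field game. Both results assume a smooth terminal cost that is insensitive to a cascade at the horizon, and an example shows that the approximation needs some condition there. Without instantaneous contagion they hold on every convex domain.

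\medskip\noindent\textbf{Key words and phrases:} closed-loop equilibrium, mean-field game, absorption, default cascade, convergence rate.
\end{abstract}

\section{Introduction}
Mean-field games (MFGs), which go back to \cite{LL,HMC}, replace a large symmetric game by one player facing a flow of measures. Two kinds of theorem justify this: MFG solutions give approximate Nash equilibria, and approximate Nash equilibria converge to MFG solutions. We prove both for games in which players are absorbed at a boundary and one absorption can set off a cascade.

\hd{Motivation} MFGs with absorption originate in \cite{CF}. Campi, Ghio and Livieri \cite{CGL} let drift and cost depend on the sub-probability measure of the survivors. They proved that feedback solutions exist (their Theorem 3.1). For finite-dimensional interaction they showed that these give $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$, without a rate (their Theorem 5.1).

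In that model an absorption affects the survivors gradually. In models of default contagion it is felt at once. We therefore consider
\begin{equation}\label{eq:intro}
X^i_t=X^i_0+\int_0^tb(s,X^i_s,\mu^N_s,u^i_s)\,ds+\sigma W^i_t-\kappa L^N_t .
\end{equation}
Player $i$ is absorbed at the exit time $\tau_i$ from a domain $\OO$, $L^N_t$ is the fraction absorbed by time $t$, and $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}\1_{t<\tau_i}$. The model of \cite{CGL} is the case $\kappa=0$. For $\kappa\ne0$ the loss can jump even in the limit $N\to\infty$.

\hd{Main results}
\begin{itemize}
\item Every Markovian MFG solution gives a $C\rN$-Nash equilibrium against closed-loop deviations, where $\rN$ is the sampling error of the interaction (Theorem \ref{th:nash}). The interaction may be infinite-dimensional. If it is finite-dimensional, then $\rN=O(N^{-1/2})$, and this order is attained (Example \ref{ex:rate}). We assume neither that $\kappa$ is small nor that the initial law has a density.
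\item The limits in law of closed-loop approximate Nash equilibria are exactly the weak MFG solutions (Theorem \ref{th:limit}).
\item The solutions needed for these results exist. Theorem \ref{th:exist} extends the existence theorem of \cite{CGL} to every $\kappa$.
\end{itemize}
The two $N$-player theorems assume bounded Lipschitz data, whereas \cite{CGL} allows linear growth. They cover all convex domains if $\kappa=0$, and half-spaces otherwise. We leave other domains with $\kappa\neq0$ open. They also restrict the terminal cost. For general terminal costs we obtain $\epsilon_N\to0$ unless a cascade is possible exactly at the horizon, and this exception is necessary (Example \ref{ex:terminal}).

The change of measure used in \cite{CGL} cannot remove the term $\kappa L^N$. We use a coupling instead, and bound the time that players spend alive in one system and absorbed in the other (Lemma \ref{lem:life}). This controls a typical player. A deviating player, however, can watch a cascade build up and position herself accordingly. To bound her gain without losing the rate, we show that she can change the expected gap between two hitting times only by a constant factor (Lemma \ref{lem:comp}).

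\hd{Related literature} Further work on absorption without cascades includes \cite{DLT,BC} for games and \cite{CJS} for control. Uncontrolled versions of \eqref{eq:intro} are studied in \cite{DIRT,NS19,HLS,CRS}. Their limit is the supercooled Stefan problem. For uniqueness under conditions on the initial density see \cite{DNS,Mu,BH}, and for fluctuations and stability see \cite{BFH,QS}. Our drifts contain a merely measurable feedback, and we use no uniqueness theorem as an input. A central planner's problem is treated in \cite{CRR}. Nadtochiy and Shkolnikov \cite{NS20} solve a network game whose equilibrium avoids cascades, and \cite{EIL} studies a banking game with default and recovery.

For regular interactions without absorption, Lacker \cite{La20} proved that closed-loop equilibria converge to weak solutions, and converses are in \cite{LLF,Dj}. The first half of Theorem \ref{th:limit} adapts Lacker's change of measure. The second passes through public signals, as \cite{LLF} does. The existence proof follows the compactification method of \cite{La15}. Our parametrization of jumps is that of the $M_1$ topology, used in \cite{DIRT}; a related time dilation appears in \cite{DZ}. Lemma \ref{lem:life} borrows the $L^1$ technique of Kato and Kruzhkov, applied to distribution functions of particles in \cite{Jo}.

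\hd{Structure of the paper} Section \ref{sec:pre} defines the MFG and Section \ref{sec:ex} proves existence. Section \ref{sec:N} states and proves the main theorems. The Appendix contains estimates for a single diffusion.

\section{Preliminaries and assumptions}\label{sec:pre}
\hd{Spaces of trajectories and measures} Let $\X=C([0,T];\R^d)$, with sup norm $\|\cdot\|$ and canonical process $Y$. Let $\W$ be the law of $\xi+\sigma W$, where $\xi\sim\nu$ is independent of the Wiener process $W$. Let $\mathcal V$ be the compact space of relaxed controls $\Lambda_t(du)dt$ on $[0,T]\times\Gamma$. Let $\mathcal M$ be the set of sub-probability measures on $\R^d$ with $|\mu|_1=\int|x|d\mu<\infty$. Convergence in $\mathcal M$ is tested against continuous functions of at most linear growth. The following assumptions hold throughout.
\begin{itemize}
\item[(H1)] $\OO\subset\R^d$ is open and convex, $\nu$ is a probability on $\OO$ with $|\nu|_1<\infty$, $\Gamma$ is a compact metric space, $\sigma$ is invertible, and $\kappa\in\R^d$.
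\item[(H2)] The drift $b$ and running cost $f$ are Borel on $[0,T]\times\R^d\times\mathcal M\times\Gamma$ and continuous in $(x,\mu,u)$. The drift is uniformly Lipschitz in $x$. The terminal cost $F(t,x)$ is continuous. Also $|b|+|f|+|F|\le C_0(1+|x|+|\mu|_1)$.
\end{itemize}

\hd{Loss paths and absorption} A \emph{loss path} is a nondecreasing right-continuous $L:[0,T]\to[0,1]$, with $L_{0-}=0$. These form a convex set $\mathcal L$, compact for weak convergence of the measures $dL$ on $[0,T]$. Put $R=T+L_T$. For $r\ge0$ let $(t(r),\ell(r))$ be the point of the completed graph $\{(t,\ell):L_{t-}\le\ell\le L_t\}$ with $t+\ell=r\wedge R$. Both coordinates are nondecreasing and $1$-Lipschitz. Convergence in $\mathcal L$ is equivalent to their uniform convergence.

We work with the continuous \emph{gross state} $Y=X+\kappa L$. For $y\in\X$ define
\[
x_r=y_{t(r)}-\kappa\ell(r),\qquad \varrho=\inf\{r:x_r\notin\OO\},\qquad \tau=\tau^L(y)=t(\varrho),\qquad X_*=x_{\varrho\wedge R},
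\]
with $\tau=\infty$ if $\varrho=\infty$. During a jump of $L$, time stands still and the state slides in the direction $-\kappa$. For a law $\theta$ on $\X$ with $Y_0\in\OO$ a.s., set
\[
\A(r)=\theta(\varrho\le r),\qquad \mu^{\theta,L}_t=\theta(Y_t-\kappa L_t\in\cdot\,,\ \tau>t).
\]

A \emph{flow} is a pair $\Phi=(L,\mu)$ with $L\in\mathcal L$ and $\mu:[0,T]\to\mathcal M$ measurable, $\sup_t|\mu_t|_1<\infty$. It is \emph{consistent} with $\theta$ if $\mu=\mu^{\theta,L}$ and
\begin{equation}\label{eq:cons}
L_t=\theta(\tau\le t)\quad(t<T),\qquad\qquad \ell(r)\le\A(r)\quad(r\ge0).
\end{equation}
The inequality says that a cascade never runs ahead of the absorptions that feed it. On the half-line it reads $\theta(\tau\ge t,X_{t-}\le\kappa z)\ge z$ for $0\le z\le L_t-L_{t-}$. So no jump exceeds the physical one of \cite{DIRT,HLS}. The end of the game may interrupt a cascade at time $T$.

A sufficient condition for \eqref{eq:cons} is
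\begin{equation}\label{eq:clock}
\ell(r)=\hat\ell(r):=\inf_{0\le s\le r}\big(\A(s)+r-s\big)\qquad(r\le R).
\end{equation}
Indeed $\hat\ell\le\A$. Suppose that $\ell(r)<\A(r)$ at $r=t+L_t$ with $t<T$. Then $\hat\ell(r+h)=\hat\ell(r)+h$ for small $h>0$. This puts $(t,L_t+h)$ on the completed graph, which is impossible.

\hd{The mean-field dynamics} Given a flow $\Phi$, let $\RR(\Phi)$ be the set of laws $\Xi$ on $\X\times\mathcal V$ of weak solutions $(Y,\Lambda)$ of
\begin{equation}\label{eq:sde}
dY_t=\int_\Gamma b(t,Y_t-\kappa L_t,\mu_t,u)\Lambda_t(du)\,dt+\sigma dW_t,\qquad Y_0\sim\nu,
\end{equation}
with $\Lambda$ progressively measurable. The cost is
\[
J^\Phi(\Xi)=\E^\Xi\Big[\int_0^{\tau\wedge T}\!\!\int_\Gamma f(t,Y_t-\kappa L_t,\mu_t,u)\Lambda_t(du)dt+F(\tau\wedge T,X_*)\Big].
\]
A \emph{feedback control} is a progressive map $\lambda:[0,T]\times\X\to\mathcal P(\Gamma)$. It is \emph{Markovian} if it depends only on $(t,Y_t)$, and \emph{strict} if its values are Dirac masses. By Girsanov's theorem, conditionally on $Y_0$, it determines a unique element of $\RR(\Phi)$, whose cost we write $J^\Phi(\lambda)$. We say that $\lambda$ \emph{generates} $\Phi$ if $\Phi$ is consistent with the resulting law of $Y$.

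\begin{definition}[\textit{Feedback MFG solution}]
A solution is a pair $(\lambda,\Phi)$ such that $\lambda$ generates $\Phi$ and $J^\Phi(\lambda)=\min_{\RR(\Phi)}J^\Phi$.
\end{definition}

Limits of equilibria may be random. On a probability space with filtration $(\G_t)$, a \emph{random Markovian control} is a $\mathcal P(\Gamma)$-valued map $\lambda(\omega,t,y)$, measurable for the product of the predictable $\sigma$-field and $\mathcal B(\R^d)$. A random flow, or a random law on $\X\times\mathcal V$, is \emph{adapted} if its restriction to $[0,t)$ is $\G_t$-measurable for every $t$.

\begin{definition}[\textit{Weak MFG solution}; compare \cite{La20}]
A weak solution consists of a filtered probability space, an adapted random flow $\Phi$ and a random Markovian control $\lambda$ such that
\begin{itemize}
\item[(i)] $\lambda(\omega)$ generates $\Phi(\omega)$ for almost every $\omega$;
\item[(ii)] $\E J^\Phi(\lambda)\le\E J^\Phi(\lambda')$ for every random Markovian control $\lambda'$.
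\end{itemize}
\end{definition}

\section{Existence of solutions of the mean-field game}\label{sec:ex}
\begin{theorem}[\textit{Existence}]\label{th:exist}
Under (H1)--(H2) there is a feedback MFG solution. It can be chosen strict if all the sets $\{(b(t,x,\mu,u),z):u\in\Gamma,\ z\ge f(t,x,\mu,u)\}$ are convex.
\end{theorem}

\begin{remark}
Continuity in $\mu$ is used only along sequences $\mu_t^{\theta_n,L^n}$ with $\theta_n\to\theta\ll\W$ in the $1$-Wasserstein distance. For $\kappa=0$, assumption (H3) of \cite{CGL} therefore suffices. Their assumption (C1) is not needed. The convexity above is the form in which they use (C2).
\end{remark}

\begin{lemma}[\textit{Continuity of absorption}]\label{lem:cont}
Fix $L\in\mathcal L$. For $\W$-a.e.\ $y$, the maps $\varrho$, $\tau$ and $X_*$ on $\X\times\mathcal L$ are continuous at $(y,L)$.
\end{lemma}
\begin{proof}
The path $x$ depends continuously on $(y,L)$. So it suffices to show that $\varrho=\inf\{r:x_r\notin\bar\OO\}$ a.s. Fix a rational $q>0$, condition on $y_0=\xi\in\OO$, and put
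\[
B=\{y:x_r\in\bar\OO\text{ for }r\le q\},\qquad B^\circ=\{y:x_r\in\OO\text{ for }r\le q\}.
\]
We must show that $B\cap\{\varrho<q\}$ is null. If $t(q)=0$ it is empty, by convexity. So let $t(q)>0$ and suppose that $B$ has positive probability.

First, $\xi-\kappa L_0\in\OO$. Otherwise this point lies on $\partial\OO$, and a supporting hyperplane there has an inner normal $n$ with $n\cdot\kappa>0$. As $n\cdot(y_t-\xi)<0$ at arbitrarily small times a.s., $B$ would be null. Hence $x_r\in\OO$ whenever $t(r)=0$.

For each $r\le q$ with $t(r)>0$ we have $x_r\in\OO$ a.s.\ on $B$, because $\partial\OO$ is Lebesgue null. So the conditional mean of $y$ given $B$ lies in $B^\circ$, and this open convex set is nonempty.

Every $y\in B\setminus B^\circ$ therefore satisfies $y+h\in B^\circ$ for some $h$ in a fixed countable dense set of Cameron--Martin paths. Then $y$ is an endpoint of the interval $B^\circ\cap(y+\R h)$. For fixed $h$, each line has at most two such points, and the conditional laws on these lines have no atoms. Hence $B\setminus B^\circ$ is null.
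\end{proof}

\begin{lemma}[\textit{Passage to the limit}]\label{lem:lim}
Let $L^n\to L$, and let $\Xi_n\to\Xi$ weakly with $\|Y\|$ uniformly integrable. Let $\theta_n,\theta$ be the $Y$-marginals, with $\theta\ll\W$. Then $\mu_t^{\theta_n,L^n}\to\mu_t^{\theta,L}$ for a.e.\ $t$, and the functions in \eqref{eq:clock} satisfy $\hat\ell_n\to\hat\ell$ locally uniformly. If $\mu^n_t\to\mu_t$ for a.e.\ $t$, with bounded first moments, then $J^{(L^n,\mu^n)}(\Xi_n)\to J^{(L,\mu)}(\Xi)$.
\end{lemma}
\begin{proof}
The first and last claims follow from Lemma \ref{lem:cont} and the continuous mapping theorem, after discarding the countably many $t$ where $L$ jumps or $\theta(\tau=t)>0$. In the same way $\A_n\to\A$ at continuity points. These functions are nondecreasing and vanish at $0$, so the infima in \eqref{eq:clock} converge. The convergence is locally uniform because each $\hat\ell_n$ is nondecreasing and $1$-Lipschitz.
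\end{proof}
The same proof applies to finite measures $\Xi_n$. For bounded test functions and bounded, weakly continuous costs, no moment condition is needed.

\begin{proof}[Proof of Theorem \ref{th:exist}]
Let $M'=C_0(1+2|\kappa|+2M)$ with $M(0)=|\nu|_1+\E|\sigma W_T|$. Let $\mathcal Q$ be the set of laws of processes with
\[
dY_t=\beta_tdt+\sigma dW_t,\qquad Y_0\sim\nu,\qquad|\beta_t|\le C_0(1+2|\kappa|+|Y_t|+M(t)).
\]
These laws are absolutely continuous with respect to $\W$. Gr\"onwall's lemma gives $\E|Y_t|\le M(t)$ and $\|Y\|\le C(1+|Y_0|+\|W\|)$. So $\|Y\|$ is uniformly integrable over $\mathcal Q$. Moreover, if $\theta\in\mathcal Q$ and $\Phi=(L,\mu^{\theta,L})$, the $Y$-marginals of $\RR(\Phi)$ lie in $\mathcal Q$.

The martingale problem for \eqref{eq:sde} is linear in $\Xi$ and passes to the limit, as in \cite{La15}. Hence $\RR(\Phi)$ is convex and compact, and by Lemma \ref{lem:lim} it has a closed graph as a function of $(\theta,L)\in\mathcal Q\times\mathcal L$. The same argument, with the unit ball as action set, shows that $\mathcal Q$ is convex and compact. The map $\RR$ is also lower hemicontinuous: keep $(Y_0,W,\Lambda)$ fixed, vary the flow, and apply Gr\"onwall's lemma. By Lemma \ref{lem:lim} and Berge's theorem, the set $\mathcal B(\theta,L)$ of $Y$-marginals of minimizers of $J^\Phi$ is nonempty and convex, with closed graph.

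Next consider the monotone curve $r\mapsto(r-\hat\ell(r),\hat\ell(r))$ built from $(\theta,L)$. Let $\mathcal S(\theta,L)$ be the set of loss paths whose completed graph is an initial piece of this curve. They agree on $[0,T)$, and their values at $T$ fill a nonempty interval. So $\mathcal S$ has nonempty convex values. Its graph is closed by Lemma \ref{lem:lim}.

The Kakutani--Fan--Glicksberg theorem gives $(\theta,L)\in\mathcal B(\theta,L)\times\mathcal S(\theta,L)$. Then \eqref{eq:clock} holds, so $\Phi$ is consistent with $\theta$. Let $\Xi$ be a minimizer with marginal $\theta$. The feedback $\lambda(t,Y)=\E^\Xi[\Lambda_t\mid Y_s,s\le t]$ gives the same law of $Y$ \cite[Corollary 3.11]{BS}, and hence the same cost. Under the convexity condition, measurable selection \cite{HL} gives a strict feedback with the same drift and no larger running cost.
\end{proof}

\section{Approximate Nash equilibria for the $N$-player game}\label{sec:N}
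\subsection{The setting}
\hd{The $N$-player dynamics} Given gross paths $\bY=(Y^1,\dots,Y^N)$, we build the completed graph of $L^N$ as follows. While the level $\ell$ equals the fraction of absorbed players, time runs and $\ell$ is constant. While it is smaller, time stops and $\ell$ rises at unit speed, possibly absorbing more players. This is the usual cascade rule \cite{DIRT}. It is non-anticipative, and it satisfies \eqref{eq:clock} for the empirical law of the $Y^i$. Put $X^i=Y^i-\kappa L^N$ and $\Phi^N=(L^N,\mu^N)$.

A strategy is a progressive map $[0,T]\times\X^N\to\mathcal P(\Gamma)$. Under a strategy vector $\bl$, each $Y^i$ solves \eqref{eq:sde} with flow $\Phi^N$ and control $\Lambda^i_t=\lambda^i(t,\bY)$. The initial states and Wiener processes are independent. The cost $J^{N,i}(\bl)$ is defined like $J^\Phi$, with $\Phi^N$ in place of $\Phi$. The vector is an \emph{$\epsilon$-Nash equilibrium} if no player can lower her cost by more than $\epsilon$ by changing her strategy.

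Let $\HH$ be a class of $1$-Lipschitz functions on $\R^d$ bounded by $1$. Put
\begin{gather*}
\|\mu-\mu'\|_\HH=\sup_{w\in\HH}\Big|\int w\,d(\mu-\mu')\Big|,\\
\dd_t(\Phi,\Phi')=|L_t-L'_t|+\|\mu_t-\mu'_t\|_\HH,\qquad \dd=\int_0^T\dd_t\,dt .
\end{gather*}
\begin{itemize}
\item[(N1)] $b$ and $f$ are bounded, and uniformly Lipschitz in $(x,\mu)$ for $|x-x'|+\|\mu-\mu'\|_\HH$.
\item[(N2)] Either $\kappa=0$, or $\OO=\{x_1>0\}$ and $\kappa_1>0$.
\item[(N3)] $\partial_tF$, $\nabla F$ and $D^2F$ are bounded and Lipschitz, and $\kappa\cdot\nabla F(T,\cdot)=0$.
\end{itemize}
We assume (N1)--(N2) from now on. The $N$-player system is then well posed in law by Girsanov's theorem. By Lemma \ref{lem:markov}, every MFG solution can be replaced by a Markovian one with the same flow. Constants $C$ depend only on the data, including $\nu$ and $\kappa$.

If $\Phi$ is consistent with $\theta$, let $\bar\theta^N$ be the empirical law of $N$ independent samples from $\theta$. The \emph{sampling error} is
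\[
\rN=N^{-1/2}+\int_0^T\E\|\mu_t^{\bar\theta^N,L}-\mu_t\|_\HH\,dt .
\]
It always tends to $0$, by the law of large numbers. If $\HH$ is finite, then $\rN\le CN^{-1/2}$. This covers interaction through the loss and finitely many bounded Lipschitz averages.

\subsection{The $N$-player approximation theorems}
Call the horizon \emph{regular} for a solution if no other value of $L_T$ is compatible with \eqref{eq:cons}, for the same $\theta$ and the same $L$ on $[0,T)$. This means that no cascade can start at $T$. It is automatic if $\kappa=0$.

\begin{theorem}[\textit{Approximate Nash equilibria}]\label{th:nash}
Assume (N1)--(N2). Let $(\lambda,\Phi)$ be a Markovian MFG solution, and let each player $i$ use $\lambda(t,X^i_t+\kappa L^N_t)$.
\begin{itemize}
\item[(i)] Under (N3), this is a $C\rN$-Nash equilibrium for every $N\ge2$.
\item[(ii)] For any $F$ as in (H2), it is an $\epsilon_N$-Nash equilibrium with $\epsilon_N\to0$, provided the horizon is regular.
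\end{itemize}
\end{theorem}

\begin{theorem}[\textit{Limits of approximate Nash equilibria}]\label{th:limit}
Assume (N1)--(N3), with $\HH$ the class of all $1$-Lipschitz functions bounded by $1$.
\begin{itemize}
\item[(i)] Let $\Phi^N$ be the flows of $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$. Every subsequence has a further subsequence converging in law, for $\dd$, to the flow of a weak solution.
\item[(ii)] The flow of every weak solution is the limit in law of such a sequence.
\end{itemize}
\end{theorem}

\begin{example}[The rate is optimal]\label{ex:rate}
Take $d=2$, $\OO=\{x_1>0\}$, $\kappa=(\kappa_1,0)$ with any $\kappa_1\ge0$, $\sigma=I$ and $\nu=\delta_{(\kappa_1+1,0)}$. Let $b=0$, $F=0$, $\Gamma=[-1,1]$ and $f=u\int\sin x_2\,d\mu$. In the MFG the integral vanishes, so $u=0$ is a solution.

A player who switches to $u=-\operatorname{sign}\int\sin x_2\,d\mu^N_t$ gains $\E\int_0^{\tau_1\wedge T}|\int\sin x_2\,d\mu^N_t|dt$. Given the first coordinates, the inner integral is $1/N$ times a sum of $N(1-L^N_t)$ i.i.d.\ centred variables. Any player whose first gross coordinate stays above $\kappa_1$ survives. These events are independent and have a fixed positive probability. So the gain is at least $cN^{-1/2}$.
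\end{example}

\begin{example}[A condition at the horizon is needed]\label{ex:terminal}
Take $d=2$, $\OO=\{x_1>0\}$, $\kappa=(1,0)$, $\sigma=I$, $\nu=\delta_{(1/4,0)}$, $b=(0,u)$ and $\Gamma=[-1,1]$. The first gross coordinate $Z$ is uncontrolled. Let $L$ be a consistent loss on a long interval $[0,T_0]$. If it were continuous on $[0,T_0)$, optional stopping would give $\frac14\ge\E[Z_\tau;\tau<T_0]=\frac12L_{T_0-}^2$. This fails for large $T_0$. So $L$ jumps at some time $T$, and $T>0$ by \eqref{eq:cons}.

Take this $T$ as the horizon, with $f=u^2/2$ and $F=x_2\tanh x_1$. Both ends of the jump are admissible values of $L_T$. They give two solutions, with controls of the form $-\E[\tanh(Z_T-L_T)\1_{\tau>T}\mid\F_t]$. Call these $u_1(t,Z_t)$ and $u_2(t,Z_t)$. They differ whenever $Z_t>L_t$.

In the $N$-player game, the cost of a control $u(t,Z_t)$ does not depend on the others' strategies. It equals $\frac12\E\int_0^{\tau_1\wedge T}u^2dt$ plus a term linear in $u$. So $(u_1+u_2)/2$ improves on the worse of the two controls by at least $\frac18\E\int_0^{\tau_1\wedge T}|u_1-u_2|^2dt$. This has a positive limit by Proposition \ref{prop:chaos}. Hence $\epsilon_N\not\to0$ for at least one of the two solutions.
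\end{example}

\subsection{Propagation of chaos}
In the next lemma, $\tau'_i$ and $\tau''_i$ stand for the absorption times of player $i$ in two coupled systems.

\begin{lemma}[\textit{Lifetime of discrepancies}]\label{lem:life}
Let $n\le N$ and $dZ^i_t=\beta^i_tdt+\varsigma dB^i_t$ for $i\le n$, where $B$ is an $n$-dimensional Wiener process, $\varsigma>0$ and $|\beta^i|\le K$. Given stopping times $\tau'_i,\tau''_i$, put $I_t=\{i:\tau'_i\le t<\tau''_i\}$ and $m_t=|I_t|/N$. Suppose that
\begin{equation}\label{eq:above}
Z^i_t\ge\tfrac1N\#\{j:\tau''_j\le t\}-D_t\qquad(i\in I_t,\ t<T),
\end{equation}
with $D$ adapted, nondecreasing, right-continuous and $[0,1]$-valued. Let $(k_i)$ be a random permutation of $1,\dots,n$ with $k_i<k_j$ whenever $\tau'_i<\tau'_j$. Then for every stopping time $\vt\le T$,
\[
\E\int_0^\vt m_tdt\le C\,\E\big[N^{-1/2}+D_{T-}+\Sigma\big],\qquad
\Sigma=\frac1N\sum_i\Big(Z^i_{\tau'_i}-\frac{k_i}N\Big)^+\1_{\tau'_i<\vt},
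\]
where $C=C(K,\varsigma,T)$.
\end{lemma}
\begin{proof}
Set $c=2(K+1)/\varsigma^2$, $\phi(x)=e^{-cx}$ and $\varepsilon=2\varsigma e^cN^{-1/2}$. We may assume $\varepsilon\le1$. Choose a smooth $H$ with $H=0$ on $(-\infty,-\varepsilon]$, $H=1$ on $[0,\infty)$ and $0\le H'\le2/\varepsilon$. Let $\eta(v)=\int_{-\infty}^vH$ and $h_t=\frac1N\#\{j:\tau'_j\le t\}$. Define
\begin{gather*}
w_t(x)=\frac1N\sum_{i\in I_t}H(Z^i_t-x)-(h_t-x)^++D_t,\qquad
\rho_t(x)=\frac1N\sum_{i\in I_t}H'(Z^i_t-x),\\
G_t=\int_{-1}^\infty\phi(x)\eta(w_t(x))\,dx\ge0 .
\end{gather*}

\textit{Step 1: changes of $I$, $h$ and $D$.} Before time $0$ we have $w\le0$, so $G_{0-}\le C\varepsilon$. Treat the times $\tau'_i$ one at a time, in the order of the ranks. At $\tau'_i$, $h$ rises from $(k_i-1)/N$ to $k_i/N$. So $w(x)$ increases by at most
\[
\tfrac1N\big(\1\{x<Z^i_{\tau'_i}+\varepsilon\}-\1\{x\le(k_i-1)/N\}\big).
\]
The function $\eta$ is nondecreasing and $1$-Lipschitz. Hence these changes raise $G$ by at most $C(\Sigma+\varepsilon+1/N)$ before $\vt$. Removing an index from $I$ can only lower $G$. The increase of $D$ contributes at most $CD_{T-}$.

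\textit{Step 2: the drift.} By It\^o's formula, the motion of the $Z^i$ contributes a martingale with bounded integrands and a drift of at most
\begin{equation}\label{eq:drift}
-\frac{\varsigma^2}2\int\phi H(w)\rho_x+K\int\phi H(w)\rho+\frac{2\varsigma^2}{N\varepsilon^2}\int\phi\rho .
\end{equation}
Put $a=h_t-m_t-D_t\in[-1,h_t]$. Since $h_t-m_t\le\frac1N\#\{j:\tau''_j\le t\}$, condition \eqref{eq:above} gives $Z^i_t\ge a$ on $I_t$. So $\rho=0$ on $(-\infty,a]$ and $w(a)=0$. Also $w\ge0$ on $[h,\infty)$. Thus $H(w)=1$ at $a$ and on $[h,\infty)$.

On $(a,h)$ we have $w_x=1-\rho$, so $w_x\rho=w_x-w_x^2\le w_x$. Two integrations by parts give
\begin{align*}
-\int\phi H(w)\rho_x&=-c\int\phi H(w)\rho+\int_a^h\phi H'(w)w_x\rho\\
&\le-c\int\phi H(w)\rho+\int_a^h\phi\,\partial_x\big(H(w)-1\big)=-c\,\mathcal D,
\end{align*}
where $\mathcal D=\int_a^\infty\phi\,[H(w)\rho+1-H(w)]$. The bracket is nonnegative and equals $\rho$ on $(h,\infty)$. Moreover,
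\[
\int_a^h[H(w)\rho+1-H(w)]=\int_a^h\rho+\int_{w(a)}^{w(h)}(1-H(v))dv=\int_a^h\rho .
\]
As $[a,h]\subset[-1,1]$, it follows that $\mathcal D\ge e^{-2c}\int\phi\rho$. By the choice of $c$ and $\varepsilon$, \eqref{eq:drift} is at most
\[
-\mathcal D+\tfrac12e^{-2c}\int\phi\rho\le-\tfrac12e^{-2c}\int\phi\rho\le-\tfrac12e^{-6c}\,m^0_t,
\]
where $m^0_t=\frac1N\#\{i\in I_t:Z^i_t\le3\}$. Since $G_{\vt-}\ge0$, taking expectations proves the claim for $m^0$.

\textit{Step 3: distant players.} Take a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[3,\infty)$ and $0\le\chi'\le1$. Let $\Psi_t=\frac1N\sum_{i\in I_t}\chi(Z^i_t)$. Since $\chi(z)\le(z-1)^+$, the indices entering $I$ before $\vt$ add at most $\Sigma$ to $\Psi$. Its drift is at most $Cm^0_t$. Hence $\E[\Psi_t;t<\vt]\le\E\Sigma+C\E\int_0^\vt m^0_sds$. Integrate in $t$ and use $m\le m^0+\Psi$.
\end{proof}

Let a Markovian control $\lambda$ generate $\Phi$. It need not be optimal. For Theorem \ref{th:limit} we allow the players to use a second Markovian control $\lambda'$. Put
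\[
(\beta,\varphi)(t,y)=\int_\Gamma(b,f)(t,y-\kappa L_t,\mu_t,u)\,\lambda(t,y)(du),
\]
and define $(\beta',\varphi')$ in the same way from $\lambda'$. Set
\[
g=|\beta-\beta'|+|\varphi-\varphi'|,\qquad\delta=\Big(\E^\W\int_0^Tg(t,Y_t)^4dt\Big)^{1/4}.
\]
Let every player use $\lambda'(t,Y^i_t)$. Let $\bar Y^i$ be the strong solution of $d\bar Y^i=\beta(t,\bar Y^i_t)dt+\sigma dW^i$, $\bar Y^i_0=Y^i_0$, which exists by Veretennikov's theorem. Put $\bar\tau_i=\tau^L(\bar Y^i)$.

\begin{proposition}[\textit{Propagation of chaos}]\label{prop:chaos}
For each $i$,
\[
\E\Big[\dd(\Phi^N,\Phi)+\|Y^i-\bar Y^i\|+|\tau_i\wedge T-\bar\tau_i\wedge T|\Big]\le C(\rN+\delta).
\]
The same holds if one player is deleted and the others keep the weight $1/N$.
\end{proposition}
\begin{proof}
The copies $\bar Y^i$ are i.i.d. Deleting one changes their empirical quantities by at most $1/N$, so the following argument covers both cases.

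Let $\bar\Phi^N=(\bar L^N,\bar\mu^N)$ consist of the fraction of absorbed copies and the empirical measure of the surviving $\bar Y^i_t-\kappa L_t$. Let $\xi_t=\dd_t(\bar\Phi^N,\Phi)$, so that $\E\int_0^T\xi_tdt\le C\rN$. Let $m_t$ be the fraction of players alive in exactly one of the two systems, and put
\[
U_t^2=\frac1N\sum_i\sup_{s\le t}|Y^i_s-\bar Y^i_s|^2.
\]
Then $\dd_t(\Phi^N,\Phi)\le C(m_t+\xi_t+U_t)$.

\textit{Step 1: $m$ controls $U$.} The drift of $Y^i$ differs from $\beta(t,Y^i_t)$ by at most $C\dd_t(\Phi^N,\Phi)+g(t,Y^i_t)$. Lemma \ref{lem:zv} and Gr\"onwall's lemma give, for all stopping times $\vt\le T$,
\[
\E U_\vt^2\le C\E A_\vt,\qquad A_t=\Big(\int_0^t(m_s+\xi_s)ds\Big)^2+\frac1N\sum_i\int_0^tg(s,Y^i_s)^2ds .
\]
Lenglart's inequality \cite[Proposition IV.4.7]{RY} turns this domination into $\E U_\vt\le C\E A_\vt^{1/2}$. Girsanov's theorem for one player gives $\E\int_0^Tg(s,Y^i_s)^2ds\le C\delta^2$. Hence
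\begin{equation}\label{eq:U}
\E U_\vt\le C\Big(\rN+\delta+\E\int_0^\vt m_tdt\Big).
\end{equation}

\textit{Step 2: $U$ controls $m$.} We claim that
\begin{equation}\label{eq:m}
\E\int_0^\vt m_tdt\le CN^{-1/2}+\frac CN\,\E\sum_i\sum_{s\in\{\tau_i,\bar\tau_i\}}|Y^i_s-\bar Y^i_s|\1_{s<\vt}.
\end{equation}
If $\kappa=0$, this follows from Lemma \ref{lem:exit}.

On the half-space let $Z^i,\bar Z^i$ be the first coordinates of $Y^i,\bar Y^i$ divided by $\kappa_1$. Let $\bar\varrho_i$ be the exit parameters of the copies and
\[
\Delta=\sup_r\big|\tfrac1N\#\{i:\bar\varrho_i\le r\}-\A(r)\big|.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality gives $\E\Delta\le CN^{-1/2}$. Rank the copies by $\bar\varrho_i$, with ranks $\bar k_i$. By \eqref{eq:cons} and continuity of $\ell$, an absorbed copy satisfies
\[
\bar Z^i_{\bar\tau_i}=\ell(\bar\varrho_i)\le\A(\bar\varrho_i-)\le\bar k_i/N+\Delta .
\]
Ranking the actual players in the same way gives $Z^i_{\tau_i}\le k_i/N$.

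Apply Lemma \ref{lem:life} to the $Z^i$, with $(\tau'_i,\tau''_i)=(\bar\tau_i,\tau_i)$ and $D=0$. Apply it also to the $\bar Z^i$, with $(\tau'_i,\tau''_i)=(\tau_i,\bar\tau_i)$ and $D_t=\sup_{s\le t}|\bar L^N_s-L_s|$, so that $D_{T-}\le\Delta$. Condition \eqref{eq:above} holds because survivors satisfy $Z^i_t>L^N_t$ and $\bar Z^i_t>L_t$, respectively. Adding the two bounds gives \eqref{eq:m}.

\textit{Step 3: closing the estimate.} Let $\Pi=L^N+\bar L^N$ and $q>0$. Define $\vt_0=0$ and $\vt_{k+1}=\inf\{t>\vt_k:\Pi_t-\Pi_{\vt_k}\ge q\}\wedge T$. At most $qN$ absorptions occur in the open interval $(\vt_k,\vt_{k+1})$. By \eqref{eq:U}, \eqref{eq:m} and the Cauchy--Schwarz inequality,
\[
\E U_{\vt_{k+1}}\le C\big(\rN+\delta+\E U_{\vt_k}+\sqrt q\,\E U_{\vt_{k+1}}\big).
\]
The process $U$ is bounded. Fix $q$ with $C\sqrt q\le\frac12$. Since $\vt_k=T$ for $k>2/q$, iteration gives $\E U_T\le C(\rN+\delta)$. Now \eqref{eq:m} gives the same bound for $\E\int_0^Tm_tdt$. Exchangeability concludes the proof.
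\end{proof}

\subsection{Proof of the approximation theorem}
\begin{proposition}[\textit{Comparison of costs}]\label{prop:cost}
In the setting of Proposition \ref{prop:chaos}, let $F=0$.
\begin{itemize}
\item[(a)] The cost of each player is within $C(\rN+\delta)$ of $J^\Phi(\lambda)$.
\item[(b)] If one player deviates, her cost is at least $J^\Phi(\Xi)-C(\rN+\delta)$ for some $\Xi\in\RR(\Phi)$. The restriction of $\Xi$ to $[0,t)$ depends only on the restrictions of $\Phi$, $\lambda'$ and the deviation to $[0,t)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By (N1) and Proposition \ref{prop:chaos}, the cost of player 1 is $\E\int_0^{\bar\tau_1\wedge T}\varphi(t,Y^1_t)dt$ up to $C(\rN+\delta)$. By the second estimate of Lemma \ref{lem:zv}, replacing $Y^1$ by $\bar Y^1$ costs the same order. The result is $J^\Phi(\lambda)$.

(b) Let $Q$ and $P$ be the laws of $\bY$ with and without a deviation of player 1.

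\textit{Step 1: removing her influence.} Let $\Phi^\circ=(L^\circ,\mu^\circ)$ be the flow computed from $Y^2,\dots,Y^N$ alone, with weights $1/N$. The two cascade constructions agree until player 1 is absorbed. So $\tau_1=\tau^{L^\circ}(Y^1)$, and for $t<\tau_1$ we have $L^N_t=L^\circ_t$ and $\|\mu^N_t-\mu^\circ_t\|_\HH\le1/N$.

Let $Q^\circ,P^\circ$ be the laws obtained when $\Phi^\circ$ replaces $\Phi^N$ in all the drifts, the strategies being unchanged. Before $\tau_1$ each of the $N$ drifts changes by at most $C/N$. The relative entropies on $\F_{\tau_1\wedge T}$ are thus at most $C/N$. By Pinsker's inequality,
\begin{equation}\label{eq:tv}
\|Q-Q^\circ\|_{TV}+\|P-P^\circ\|_{TV}\le CN^{-1/2}\quad\text{on }\F_{\tau_1\wedge T}.
\end{equation}

Under $Q^\circ$ and $P^\circ$ the other players form the same autonomous system. Proposition \ref{prop:chaos} gives $\E\dd(\Phi^\circ,\Phi)\le C(\rN+\delta)$ for it. The density with respect to $\W^{\otimes N}$ is the product of their density and a Girsanov factor for player 1. So, conditionally on their entire paths, $Y^1$ still has initial law $\nu$, diffusion matrix $\sigma$ and bounded drift.

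\textit{Step 2: the exit time of the deviator.} Let $\Theta=|\tau^L(Y^1)\wedge T-\tau_1\wedge T|$. It vanishes if $\kappa=0$. On the half-space,
\begin{equation}\label{eq:chain}
\E^{Q^\circ}\Theta\le C\E^{P^\circ}\Theta\le C(\E^P\Theta+N^{-1/2})\le C(\rN+\delta).
\end{equation}
The first inequality is Lemma \ref{lem:comp}(b) for the barriers $L$ and $L^\circ$, applied conditionally on the other players. For the second, Lemma \ref{lem:comp}(a) shows that under both $P$ and $P^\circ$ the variable $\E[\Theta\mid\F_{\tau_1\wedge T}]$ is within a constant factor of
\[
(\tau_1\wedge T-\tau^L(Y^1))^++v(\tau_1,Z^1_{\tau_1})\1\{\tau_1<\tau^L(Y^1)\wedge T\}.
\]
This is bounded and $\F_{\tau_1\wedge T}$-measurable, so \eqref{eq:tv} applies. For the third, compare both times with $\bar\tau_1\wedge T$, using Lemma \ref{lem:exit} and Proposition \ref{prop:chaos}.

\textit{Step 3: a competitor in the MFG.} Under $Q^\circ$, let $\tilde Y$ solve \eqref{eq:sde} with flow $\Phi$ and with the initial state, noise and control process $\Lambda^1$ of player 1. Let $\Xi$ be the law of $(\tilde Y,\Lambda^1)$. This construction is non-anticipative.

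Gr\"onwall's lemma gives $\|\tilde Y-Y^1\|\le C\dd(\Phi^\circ,\Phi)$. By Lemma \ref{lem:exit} and \eqref{eq:chain},
\[
\E^{Q^\circ}|\tau^L(\tilde Y)\wedge T-\tau_1\wedge T|\le C(\rN+\delta).
\]
Since $f$ is bounded and Lipschitz, $J^\Phi(\Xi)$ is within $C(\rN+\delta)$ of her cost under $Q^\circ$. By \eqref{eq:tv}, the latter is within $CN^{-1/2}$ of her cost under $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nash}]
(i) Let $\pi$ be the identity if $\kappa=0$, and the projection on $\partial\OO$ along $\kappa$ otherwise. An absorbed player has $X_*=\pi Y_\tau$. A survivor has $F(T,X_*)=F(T,\pi Y_T)$ by (N3). Apply It\^o's formula to $F(t,\pi Y_t)=F(t,\pi X_t)$. In both games, it turns $F$ into a constant plus a running cost satisfying (N1). So we may assume $F=0$.

Now apply Proposition \ref{prop:cost} with $\lambda'=\lambda$, so that $\delta=0$. Since $J^\Phi(\Xi)\ge J^\Phi(\lambda)$, the claim follows.

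(ii) By Proposition \ref{prop:chaos}, the empirical law of the $Y^i$ tends to the MFG law $\theta$, and $\dd(\Phi^N,\Phi)\to0$, in $P$-probability. By Lemma \ref{lem:lim}, every limit point of $L^N$ satisfies \eqref{eq:cons}. Regularity then gives $L^N\to L$ in $\mathcal L$, in probability. Proposition \ref{prop:cost}(a) for the running cost and Lemma \ref{lem:cont} for the terminal cost show that the cost without deviation tends to $J^\Phi(\lambda)$.

For any sequence of deviations, $dQ/dP$ is bounded in $L^2$. So these convergences of $\Phi^N$ persist under $Q$. Construct $\tilde Y$ as in Step 3, now under $Q$. Then $\|\tilde Y-Y^1\|\to0$ in probability. Along subsequences, the law of $(Y^1,\Lambda^1)$ therefore tends to some $\Xi$ in the compact set $\RR(\Phi)$. By Lemma \ref{lem:cont} and uniform integrability, the deviator's cost tends to $J^\Phi(\Xi)\ge J^\Phi(\lambda)$.
\end{proof}

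\subsection{Proof of the limit theorem}
As above, we may assume $F=0$.

\begin{proof}[Proof of Theorem \ref{th:limit}(i)]
\textit{Step 1: consistency.} Let $\Xi^N=\frac1N\sum_i\delta_{(Y^i,\Lambda^i)}$. The pairs $(\Xi^N,L^N)$ are tight. Pass to a subsequence with limit $(\Xi,L)$, and let $\theta$ be the $Y$-marginal of $\Xi$.

The martingale problem is tested by variables $\psi\,(M_t-M_s)$. Here $M$ is the It\^o martingale of a smooth compactly supported function of $Y$, and $\psi$ is a bounded continuous functional of the past before $s$. For different players these variables are stochastic integrals against independent Wiener processes. Their average is therefore $O(N^{-1/2})$ in $L^2$.

Apply this first with the drift itself regarded as a control in a ball. It shows that $\theta$ is a.s.\ the law of a process with initial law $\nu$ and bounded drift, so $\theta\ll\W$. By Skorokhod's representation, Lemma \ref{lem:lim} and \eqref{eq:clock}, the flows $\Phi^N$ converge jointly to $\Phi=(L,\mu^{\theta,L})$, which is consistent with $\theta$. Applying the martingale argument again gives $\Xi\in\RR(\Phi)$ a.s. Also $\frac1N\sum_iJ^{N,i}\to\E J^\Phi(\Xi)$.

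Let $\G_t$ be generated by the restrictions of $\Xi$ and $L$ to $[0,t)$. Lemma \ref{lem:markov} gives a random Markovian control $\lambda$ that generates $\Phi$, with $J^\Phi(\lambda)=J^\Phi(\Xi)$.

\textit{Step 2: optimality.} Each $\G_t$ is generated by continuous non-anticipative functionals of $(\Xi,L)$. So any random Markovian control is a limit in measure of non-anticipative controls $\lambda'(t,\Xi,L,y)$ that are continuous in $(\Xi,L,y)$. By Girsanov's theorem the costs converge too. It thus suffices to test against such a $\lambda'$.

Regard $\Xi^N$ as a functional of $\bY$, computed from the equilibrium strategies. Let player $k$ deviate to $\tilde\Lambda^k_t=\lambda'(t,\Xi^N,L^N,Y^k_t)$. The density process $\zeta^k$ of this deviation is the stochastic exponential of a bounded integrand against $W^k$. Put
\[
\tilde\Xi^N=\frac1N\sum_k\zeta^k_T\,\delta_{(Y^k,\tilde\Lambda^k)}.
\]
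The average of the $N$ deviation costs is $\E J^{\Phi^N}(\tilde\Xi^N)$, with $J$ extended linearly. The mean of $\tilde\Xi^N$ is an average of laws with bounded drift, so these random measures are tight.

Both $\zeta^k_T-1$ and $\zeta^k_T$ times a test variable for the deviating dynamics are stochastic integrals against $W^k$. They are bounded in $L^2$, so their averages over $k$ tend to $0$. The same is true with an additional bounded factor depending on $Y^k_0$. Hence every joint limit $\tilde\Xi$ has mass one and initial law $\nu$, and belongs to $\RR(\Phi)$. By continuity of $\lambda'$, its control is the feedback $\lambda'(t,\Xi,L,Y_t)$.

By Lemma \ref{lem:lim}, the average deviation cost tends to $\E J^\Phi(\lambda')$. Averaging the Nash inequalities gives $\E J^\Phi(\lambda)\le\E J^\Phi(\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}(ii)]
Let $(\lambda,\Phi)$ be a weak solution and $\eta>0$.

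\textit{Step 1: a game with public signals.} Approximate $\lambda$ in measure by a random Markovian control $\lambda'$ of the following kind. There are times $0<t_1<\dots<t_n<T$ and finite-valued $\G_{t_k}$-measurable signals $S_k$. At time $t$, $\lambda'$ depends on $\omega$ only through the $S_k$ with $t_k<t$. The quantities $\delta$ and $\rN$ now depend on $\omega$. By bounded convergence we can arrange that $C\E[\rN+\delta]\le\eta$ for all large $N$, with $C$ from Propositions \ref{prop:chaos} and \ref{prop:cost}.

Suppose that $S_k$ is announced at time $t_k$, independently of the initial states and noises. Let everyone play $\lambda'$, and apply the two propositions for each $\omega$. They give $\E\dd(\Phi^N,\Phi)\le\eta$ and a cost of at most $\E J^\Phi(\lambda)+\eta$.

A deviation, which may use the announced signals, costs at least $\E J^\Phi(\Xi)-\eta$ for an adapted $\Xi\in\RR(\Phi)$. By Lemma \ref{lem:markov} and optimality, $\E J^\Phi(\Xi)\ge\E J^\Phi(\lambda)$. So we have a $2\eta$-equilibrium.

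Realize the law of the signals as $S_k=s_k(S_1,\dots,S_{k-1},\gamma_k)$, with independent standard Gaussians $\gamma_k$. Announcing $\gamma_k$ at time $t_k$ only gives a deviator a randomization device. The equilibrium property is therefore unchanged.

\textit{Step 2: removing the signals.} Fix $N$ and work under $\W^{\otimes N}$. Let $B$ be the first coordinate of $\sigma^{-1}Y^1$. For small $h>0$, let the players compute
\[
\gamma_k=h^{-1/2}(2B_{t_k-h/2}-B_{t_k-h}-B_{t_k})
\]
and use the strategies of Step 1. These are strategies of the original game.

Let $\tilde\bY$ be obtained by replacing each coefficient $\gamma_k$ with an independent copy, that is, by adding to $B$ a tent function on $[t_k-h,t_k]$. Then $\tilde\bY$ has law $\W^{\otimes N}$ and is independent of $\gamma$. It equals $\bY$ off these intervals, and $\|\tilde\bY-\bY\|\to0$ in probability as $h\to0$.

Off these intervals, any deviation is a non-anticipative function of $(\tilde\bY,\gamma)$. Setting it to a fixed action on the intervals gives a deviation in the game of Step 1.

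For each of the finitely many signal values, regard the drifts and stopped running costs as Borel functions of $(t,\bY)$ with values in continuous functions of the deviator's action. By Lusin's theorem, their values at $\bY$ and at $\tilde\bY$ differ by $o(1)$ in measure. The increments of $\bY$ and $\tilde\bY$ agree off the intervals, and the intervals contribute $o(1)$ to the Girsanov exponents. So the Girsanov densities of the two games differ by $o(1)$ in $L^1$, uniformly over deviations. The costs therefore differ by $o(1)$, and so do the laws of the flows.

For small $h$ we obtain a $3\eta$-equilibrium whose flow is within $2\eta$ of $\Phi$ in the bounded Lipschitz distance between laws. Letting $\eta\to0$ slowly with $N$ completes the proof.
\end{proof}

\appendix
\section{Appendix}
\subsection{Diffusions with measurable drift}
For bounded Borel $\beta$ write $\mathcal A=\partial_t+\frac12\operatorname{tr}(\sigma\sigma^\top D^2)+\beta\cdot\nabla$. We use the following facts; see \cite[Sections 3--4]{XXZZ}. Let $\varphi$ be bounded and Borel, $c\ge0$ and $p>d+2$. The equation $\mathcal Av-cv=-\varphi$, $v(T)=0$, has a solution with $v,\nabla v$ bounded and $\partial_tv,D^2v$ uniformly locally in $L^p$. The bounds depend on $\beta,\varphi$ only through their sup norms, and $\|\nabla v\|_\infty\to0$ as $c\to\infty$. It\^o's formula holds for $v$ along processes with bounded drift and diffusion matrix $\sigma$.

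\begin{lemma}[\textit{Stability}]\label{lem:zv}
Let $d\bar Y=\beta(t,\bar Y_t)dt+\sigma dW$ and $dY=(\beta(t,Y_t)+\Delta_t)dt+\sigma dW$, with $Y_0=\bar Y_0$ and $\Delta$ progressive. Suppose that $\beta,\Delta,\varphi$ are bounded by $K$. Then for all stopping times $\vt\le T$,
\begin{gather*}
\E\sup_{t\le\vt}|Y_t-\bar Y_t|^2\le C\E\Big(\int_0^\vt|\Delta_t|dt\Big)^2,\\
\Big|\E\int_0^\vt\big(\varphi(t,Y_t)-\varphi(t,\bar Y_t)\big)dt\Big|\le C\E\Big[|Y_\vt-\bar Y_\vt|+\int_0^\vt|\Delta_t|dt\Big].
\end{gather*}
\end{lemma}
\begin{proof}
The second estimate is It\^o's formula for the solution of $\mathcal Av=-\varphi$.

The first uses Zvonkin's transformation. Solve $\mathcal Av-cv=-\beta$ with $c$ so large that $|\nabla v|\le\frac12$. Then $V=Y+v(t,Y)-\bar Y-v(t,\bar Y)$ is comparable in norm to $Y-\bar Y$. Its drift is at most $C(|V|+|\Delta|)$. Its quadratic variation is at most $C|V|^2dA$, where
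\[
A_t=\int_0^t\int_0^1|D^2v(s,\bar Y_s+q(Y_s-\bar Y_s))|^2dq\,ds .
\]
Each interpolated process has bounded drift and diffusion matrix $\sigma$. Girsanov's theorem and H\"older's inequality with large $p$ give $\E[A_t-A_s\mid\F_s]\le C\sqrt{t-s}$. The same estimate justifies the bound on the quadratic variation, by mollifying $v$.

Let $S_t=\sup_{r\le t\wedge\vt}|V_r|^2$. Integration by parts gives
\[
\E\int_s^tS_rdA_r=\E\Big[S_s(A_t-A_s)+\int_s^t(A_t-A_r)dS_r\Big]\le C\sqrt{t-s}\,\E S_t .
\]
Doob's inequality then yields $\E S_t\le C\E S_s+C\E(\int_0^\vt|\Delta|dr)^2+C\sqrt{t-s}\,\E S_t$. Iterate over short intervals.
\end{proof}

\begin{lemma}[\textit{Markovian projection}]\label{lem:markov}
Assume (N1)--(N2). For each $\Xi\in\RR(\Phi)$ there is a Markovian control $\lambda$ with the same cost and the same law of $(t\wedge\tau,Y_{t\wedge\tau})$ for every $t\le T$. In particular, consistency is preserved. If $\Phi$ and $\Xi$ are random and adapted, $\lambda$ can be chosen as a random Markovian control.
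\end{lemma}
\begin{proof}
Disintegrate $\mathsf m(dt,dy,du)=\E^\Xi[\1_{t<\tau}\delta_{Y_t}(dy)\Lambda_t(du)]dt$ over $(t,y)$ to obtain $\lambda$. Let $\beta$ be its drift and $\hat\theta$ its law. Under (N2), $\tau$ is the exit time of $(t,Y_t)$ from the relatively open set $\mathcal U=\{y-\kappa L_t\in\OO\}$.

Fix $t_1$ and a bounded Borel $g$. Let $v(t,y)$ be the mean of $g(t_1\wedge\tau,Y_{t_1\wedge\tau})$ for the $\beta$-diffusion started at $(t,y)$. By interior regularity, $v\in W^{1,2}_{p,\mathrm{loc}}$ and $\mathcal Av=0$ in $\mathcal U\cap\{t<t_1\}$. It\^o's formula and martingale convergence give, $\hat\theta$-a.s.,
\[
g(t_1\wedge\tau,Y_{t_1\wedge\tau})=v(0,Y_0)+\int_0^{t_1\wedge\tau}\nabla v(t,Y_t)\cdot(dY_t-\beta(t,Y_t)dt).
\]
The martingale is bounded, so its bracket has all moments. The $Y$-marginal of $\Xi$ has a square-integrable density with respect to $\hat\theta$. We may therefore take expectations under $\Xi$, and the integral has mean zero by the definition of $\lambda$. This proves equality of the stopped laws. They determine $\A$, $\mu^{\theta,L}$ and, with $\lambda$, the cost.

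In the random case, disintegrate $\mathbb P(d\omega)\mathsf m(\omega,dt,dy,du)$ over the product of the predictable $\sigma$-field and $\mathcal B(\R^d)$. Then $\mathsf m$ and $\mathsf m(dt,dy,\Gamma)\lambda(du)$ are predictable random measures with equal means on predictable sets. Hence they agree a.s.
\end{proof}

\subsection{Exit times}
\begin{lemma}[\textit{Nearby paths}]\label{lem:exit}
Assume (N2) and fix $L\in\mathcal L$. Let $Y,Y'$ have bounded drifts and diffusion matrix $\sigma$ in the same filtration. Put $\vt=\tau^L(Y)\wedge\tau^L(Y')$. On $\{\vt<T\}$,
\[
\E\big[\,|\tau^L(Y)\wedge T-\tau^L(Y')\wedge T|\ \big|\ \F_\vt\big]\le C|Y_\vt-Y'_\vt|.
\]
\end{lemma}
\begin{proof}
Let $z=|Y_\vt-Y'_\vt|$. At time $\vt$ the survivor is within $z$ of the boundary of a half-space that contains $\OO+\kappa L_t$ for all $t\ge\vt$. A Brownian motion with constant drift fails to descend by $z$ within time $s\le T$ with probability at most $Cz/\sqrt s$. Compare with such a process and integrate in $s$.
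\end{proof}

\begin{lemma}[\textit{Comparison of drifts}]\label{lem:comp}
Fix $K,\varsigma>0$ and a law $\nu_1$ on $(0,\infty)$. Consider all processes $dZ=\beta_tdt+\varsigma dB$ with $Z_0\sim\nu_1$ and $|\beta|\le K$. The following hold with $C=C(K,\varsigma,T,\nu_1)$.
\begin{itemize}
\item[(a)] Let $a:[0,T]\to[0,1]$ be upper semicontinuous and $V_t=\big(\inf\{s>t:Z_s\le a_s\}\wedge T\big)-t$. There is a function $v$ with values in $[0,T]$, independent of $\beta$, such that for stopping times $\vt\le T$,
\[
v(\vt,Z_\vt)\le\E[V_\vt\mid\F_\vt]\le Cv(\vt,Z_\vt)\quad\text{on }\{Z_\vt\ge0\}.
\]
\item[(b)] Write $\tau_a=\inf\{t\ge0:Z_t\le a_t\}\wedge T$. For $L,L'\in\mathcal L$, the values of $\E|\tau_L-\tau_{L'}|$ for any two such processes differ by a factor of at most $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Rescale time so that $\varsigma=1$.

(a) The time $V$ is monotone in the path. So its conditional mean lies between the means $v^-$ and $v^+$ for the constant drifts $-K$ and $K$. Start from $z\ge0$. Until the path reaches $[2,\infty)$, the density of the second law with respect to the first is $e^{2K(Z-z)}\le e^{4K}$. From there, the path with drift $-K$ stays above $1$ until $T$ with probability bounded below. Hence $v^+\le Cv^-$, and we take $v=v^-$.

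(b) \textit{Step 1: the killed kernel.} Fix $a\in\mathcal L$, $0<t_1<T$ and $y\in(a_{t_1},2)$. Write $s=t_1-t$. Let $h(t,z)$ be the density at $(t_1,y)$ of Brownian motion started at $(t,z)$ and killed on $\{z\le a_t\}$. On $\{z>a_t,\ t<t_1\}$ it is positive and smooth, and $h_t+\frac12h_{zz}=0$. For $t<t_1$ it vanishes continuously at the barrier, because $a$ is nondecreasing. We claim that $\gamma=h_z/h$ satisfies
\begin{equation}\label{eq:gamma}
\gamma\ge-\frac{z-y}s,\qquad\qquad\gamma\le\frac1{z-y}-\frac{z-y}s\quad\text{if }z>y .
\end{equation}
For the first bound, $h$ is the Gaussian kernel times the survival probability of the Brownian bridge, and the latter is nondecreasing in $z$. For the second, the barrier lies below $y$. So for $z>y$, $h$ is a positive mixture over $u\le s$ of the first passage densities $(z-y)u^{-3/2}e^{-(z-y)^2/2u}$. Each of these satisfies the bound.

\textit{Step 2: super- and submartingales.} Take a smooth convex $\Psi$ with $\Psi(r)=|r-2|$ for $|r-2|\ge1$. Put $\psi=\sqrt s\,\Psi(r)$, where $r=(z-y)/\sqrt s$. Then $|\psi_z|\le1$ and $|\psi_t|+|\psi_{zz}|\le C/\sqrt s$. Moreover,
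\[
\gamma\psi_z+|\gamma|\le C/\sqrt s .
\]
Indeed, the left side is $2\gamma^-$ for $r\le1$, at most $2|\gamma|$ for $1\le r\le3$, and $2\gamma^+$ for $r\ge3$. In each case \eqref{eq:gamma} applies.

Let $h_\pm=h\exp(\pm K\psi\pm C_1\sqrt s)$. For $|\beta|\le K$,
\[
\pm\frac{(\partial_t+\frac12\partial_{zz}+\beta\partial_z)h_\pm}{h_\pm}\le K(\gamma\psi_z+|\gamma|)+\frac{C}{\sqrt s}-\frac{C_1}{2\sqrt s}\le0
\]
if $C_1$ is large. Stopped at $\tau_a$, the process $h_+(t,Z_t)$ is thus a supermartingale and $h_-(t,Z_t)$ a submartingale on $[0,t_1)$. Both are bounded on compact subintervals. Integrate in $y$ against a nonnegative continuous function with compact support in $(a_{t_1},2)$, and let $t\uparrow t_1$. We obtain
\begin{equation}\label{eq:killed}
\int h_-(0,z)\,\nu_1(dz)\le\frac{\mathbb P(Z_{t_1}\in dy,\ \tau_a>t_1)}{dy}\le\int h_+(0,z)\,\nu_1(dz).
\end{equation}

The two bounds are comparable. We have $|\log(h_\pm/h)|\le C(1+z)$ at time $0$. By \eqref{eq:gamma}, $e^{Cz}h(0,z)$ decreases for $z\ge z_0$, with $z_0$ independent of $a,t_1,y$. If $\nu_1$ does not charge $[z_0,\infty)$, there is nothing more to prove. Otherwise fix $z_1$ with $\nu_1([z_0,z_1])>0$. The integral of $e^{Cz}h(0,z)$ over $z>z_1$ is then at most a constant times its integral over $[z_0,z_1]$. So both bounds in \eqref{eq:killed} are comparable to $\int_{z\le z_1}h(0,z)\nu_1(dz)$.

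\textit{Step 3: conclusion.} Since $\tau_{L\vee L'}=\tau_L\wedge\tau_{L'}$, it suffices to treat loss paths $a\le c$. Let $t_k=kT/n$ for $0\le k<n$. Let $\tau^n_c$ be the first $t_k$ with $Z_{t_k}\le c_{t_k}$, or $T$ if there is none. Define $V$ as in (a), for the barrier equal to $c$ at the times $t_k$ and to $a$ elsewhere. Splitting time at successive grid visits below $c$ gives
\[
(\tau_a-\tau^n_c)^+=\sum_k\1\{\tau_a>t_k,\ Z_{t_k}\le c_{t_k}\}\,V_{t_k}.
\]
By (a) and \eqref{eq:killed}, the means of each term for two drifts differ by a factor of at most $C$. For $k=0$ the common initial law replaces \eqref{eq:killed}. Finally $\tau^n_c\to\tau_c$ a.s., because $Z$ immediately passes strictly below a nondecreasing barrier that it hits.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BFH} T. Blore, D. G. M. Flynn, B. Hambly (2026). Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations. arXiv:2611.17200.
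\bibitem{BH} T. Blore, B. Hambly (2026). A transform approach to the supercooled Stefan problem. arXiv:2609.24297.
\bibitem{BS} G. Brunick, S. Shreve (2013). Mimicking an It\^o process by a solution of a stochastic differential equation. \emph{Ann. Appl. Probab.} 23.
\bibitem{BC} M. Burzoni, L. Campi (2023). Mean field games with absorption and common noise with a model of bank run. \emph{Stochastic Process. Appl.} 164.
\bibitem{CF} L. Campi, M. Fischer (2018). $N$-player games and mean-field games with absorption. \emph{Ann. Appl. Probab.} 28.
\bibitem{CGL} L. Campi, M. Ghio, G. Livieri (2019). $N$-player games and mean-field games with smooth dependence on past absorptions. arXiv:1902.02670.
\bibitem{CJS} P. Cardaliaguet, J. Jackson, P. E. Souganidis (2025). Mean field control with absorption. arXiv:2509.07877.
\bibitem{CRR} C. Cuchiero, C. Reisinger, S. Rigger (2024). Optimal bailout strategies resulting from the drift controlled supercooled Stefan problem. \emph{Ann. Oper. Res.} 336.
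\bibitem{CRS} C. Cuchiero, S. Rigger, S. Svaluto-Ferro (2023). Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33.
\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler, E. Tanr\'e (2015). Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125.
\bibitem{DNS} F. Delarue, S. Nadtochiy, M. Shkolnikov (2022). Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3.
\bibitem{Dj} M. F. Djete (2021). Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. arXiv:2108.02992.
\bibitem{DZ} X. Dou, Z. Zhou (2022). Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. Preprint.
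\bibitem{DLT} R. Dumitrescu, M. Leutscher, P. Tankov (2020). Control and optimal stopping mean field games: a linear programming approach. arXiv:2011.11533.
\bibitem{EIL} R. \'Elie, T. Ichiba, M. Lauri\`ere (2020). Large banking systems with default and recovery: a mean field game model. arXiv:2001.10206.
\bibitem{HLS} B. Hambly, S. Ledger, A. S{\o}jmark (2019). A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} 29.
\bibitem{HL} U. Haussmann, J.-P. Lepeltier (1990). On the existence of optimal controls. \emph{SIAM J. Control Optim.} 28.
\bibitem{HMC} M. Huang, R. Malham\'e, P. Caines (2006). Large population stochastic dynamic games. \emph{Commun. Inf. Syst.} 6.
\bibitem{Jo} B. Jourdain (2002). Probabilistic characteristics method for a one-dimensional inviscid scalar conservation law. \emph{Ann. Appl. Probab.} 12.
\bibitem{La15} D. Lacker (2015). Mean field games via controlled martingale problems: existence of Markovian equilibria. \emph{Stochastic Process. Appl.} 125.
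\bibitem{La20} D. Lacker (2020). On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.} 30.
\bibitem{LLF} D. Lacker, L. Le Flem (2021). Closed-loop convergence for mean field games with common noise. arXiv:2107.03273.
\bibitem{LL} J.-M. Lasry, P.-L. Lions (2007). Mean field games. \emph{Jpn. J. Math.} 2.
\bibitem{Mu} S. Munoz (2025). Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.
\bibitem{NS19} S. Nadtochiy, M. Shkolnikov (2019). Particle systems with singular interaction through hitting times: application in systemic risk modeling. \emph{Ann. Appl. Probab.} 29.
\bibitem{NS20} S. Nadtochiy, M. Shkolnikov (2020). Mean field systems on networks, with singular interaction through hitting times. \emph{Ann. Probab.} 48.
\bibitem{QS} Quantitative stability of physical solutions to the supercooled Stefan problem with blow-ups (2026). arXiv:2612.35416.
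\bibitem{RY} D. Revuz, M. Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao (2020). $L^q(L^p)$-theory of stochastic differential equations. \emph{Stochastic Process. Appl.} 130.
\end{thebibliography}
\end{document}
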